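\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}

\title{The Franu\v{s}i\'c--Jadrijevi\'c conjecture on $D(n)$-quadruples\\
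in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
Four distinct nonzero elements of a commutative ring form a $D(n)$-quadruple if
the product of any two of them, increased by $n$, is a square. Franu\v{s}i\'c
and Jadrijevi\'c conjectured that, apart from finitely many $n$, such a
quadruple exists if and only if $n$ is a difference of two squares. The ``only
if'' part is known to fail in some real quadratic rings, and the ``if'' part
has been verified only in special rings. We prove the ``if'' part, with no
exceptional $n$, in every subring of a number field that has infinitely many
units. We also prove that the ``only if'' part holds modulo $4$ in every ring
of integers. This gives an explicit condition at the primes above $2$ under
which the whole conjecture holds for a field of positive unit rank. The
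condition is also necessary when some ideal factor of $3$ is nontrivial in a
certain ray class group. In every number field the conjectured equivalence
holds outside a set of density zero.
\end{abstract}

\noindent\textbf{Keywords.} Diophantine quadruples; differences of two squares;
rings of integers; units; ray class groups.

\noindent\textbf{2020 Mathematics Subject Classification.} 11D09, 11R04, 11R27.

\section{Introduction}

Let $R$ be a commutative ring with $1$, and let $n\in R$. A set
$\{a_1,a_2,a_3,a_4\}$ of distinct nonzero elements of $R$ is a
\emph{$D(n)$-quadruple} if $a_ia_j+n$ is a square in $R$ for all $i\ne j$ (see
\cite{DujellaBook} for a survey). For $R=\Z$ there is no such set when
$n\equiv2\pmod4$ \cite{Brown}, and Dujella \cite{Dujella93} constructed one for
every other $n$ outside $\{-4,-3,-1,3,5,8,12,20\}$. The integers
$n\not\equiv2\pmod4$ are exactly the differences of two squares.
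Franu\v{s}i\'c and Jadrijevi\'c \cite{FJ} conjectured that this is a general
phenomenon: for all but finitely many $n\in R$,
\begin{equation}\label{eq:conjecture}
 R\text{ contains a $D(n)$-quadruple}
 \quad\Longleftrightarrow\quad
 n=u^2-v^2\text{ for some }u,v\in R.
\end{equation}
The conjecture has been confirmed for the rings of integers of $\Q(i)$
\cite{Dujella97}, $\Q(\sqrt{-3})$ \cite{FS}, $\Q(\sqrt[3]{2})$ \cite{F13} and
$\Q(\sqrt2,\sqrt3)$ \cite{FJ}, and for real quadratic fields in which certain
Pellian equations are solvable \cite{F04,F08,F09}. Further partial results
appear in \cite{DS,FJu,JM}. These proofs divide the values of $n$ into residue
classes adapted to the ring at hand. Chakraborty, Gupta and Hoque \cite{CGH}
showed that the ``only if'' part of \eqref{eq:conjecture} fails in some rings
$\Z[\sqrt d]$, and Gupta \cite{Gupta} found infinitely many such rings. To our
knowledge, the ``if'' part has remained open even for real quadratic fields.

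We prove the ``if'' part for the ring of integers of every number field other
than $\Q$ and the imaginary quadratic fields, and more generally for every
subring of a number field with infinitely many units
(Theorem~\ref{thm:existence}). There are no exceptional values of $n$, and each
$n$ has infinitely many quadruples. We then find the exact congruence
obstruction modulo $4$ in an arbitrary ring of integers and use it to study the
``only if'' part (Theorem~\ref{thm:integers}). The cases of the conjecture that
we do not decide are listed in Remark~\ref{rem:open}.

The existence proof has two ingredients. The first is the identity
\[
 (2u+v)^2-4(u^2-v^2)=v(4u+5v).
\]
It lets us feed a representation $n=u^2-v^2$, together with any factorization
$v=aw$ with $w\equiv1\pmod2$, into Dujella's construction of quadruples from
two regular triples \cite{Dujella93,Dujella96}. The trivial choice $w=1$ is
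always available, but it gives a quadruple with a repeated element. The second
ingredient removes the repetition. We keep $a$ fixed and move $(u,v)$ along the
hyperbola $u^2-v^2=n$ by units congruent to $1$ modulo $4a$. Restricting the
exponent of a unit in order to force a divisibility is a standard device; see
\cite{JJ} for a recent application to Diophantine triples.

\section{The quadruple identity and the unit orbit}

In this section $R$ is a subring of a number field. The next proposition is a
symmetric form of the construction in \cite{Dujella93,Dujella96}.

\begin{proposition}\label{prop:identity}
Suppose that $n,a,d,X,Z\in R$ satisfy
\begin{equation}\label{eq:system}
 ad=X^2-4n,\qquad Z^2=X^2-3n,\qquad
 X\equiv a\pmod2,\qquad a+d\equiv2X\pmod4.
\end{equation}
Put $b=(a+d-2X)/4$ and $c=b+X$. Then $ab+n$, $ac+n$, $ad+n$, $bc+n$, $bd+n$ and
$cd+n$ are squares in $R$.
\end{proposition}

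\begin{proof}
Let $r=(X-a)/2\in R$. The first equation in \eqref{eq:system} gives
$4(ab+n)=a^2-2aX+X^2$, so $ab+n=r^2$. Moreover, $c=a+b+2r$ and $d=a+4b+4r$.
Expanding, we find
\[
 ac+n=(a+r)^2,\quad bc+n=(b+r)^2,\quad bd+n=(2b+r)^2,\quad
 cd+n=(a+2b+3r)^2.
\]
Finally, $ad+n=X^2-3n=Z^2$.
\end{proof}

\begin{remark}\label{rem:distinct}
Suppose that $a\ne0$ is fixed and that $X$ and $d$ are Laurent polynomials in a
parameter, with highest exponents $1$ and $2$, respectively. Then $b$ and $c$
have highest exponent $2$, their leading coefficient is one quarter of that of
$d$, and $c-b=X$. Thus $a,b,c,d$ and their six differences are nonzero Laurent
polynomials. For all but finitely many values of the parameter, $a,b,c,d$ are
therefore distinct and nonzero.
\end{remark}

We now solve \eqref{eq:system} when $n$ is a difference of two squares.

\begin{lemma}\label{lem:factor}
Let $n=u^2-v^2$ and $v=aw$, where $u,a,w\in R$ and $w\equiv1\pmod2$. Then
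\eqref{eq:system} holds with
\[
 X=2u+v,\qquad Z=u+2v,\qquad d=w(4u+5v).
\]
\end{lemma}

\begin{proof}
We have $X^2-4n=v(4u+5v)=ad$ and $X^2-3n=(u+2v)^2$. Also
$X\equiv v\equiv a\pmod2$, and
\[
 a+d-2X\equiv a+wv-2v=a(w-1)^2\equiv0\pmod4.\qedhere
\]
\end{proof}

For $w=1$ we obtain $b=a$. Other values of $w$ will come from the following
lemma.

\begin{lemma}\label{lem:orbit}
Assume that $R$ has infinitely many units. Let $u,v,m\in R$ with $m\ne0$, and
put $x=u+v$ and $y=u-v$. There is a unit $\varepsilon$ of infinite order such
that, for every $k\in\Z$, the elements
\begin{equation}\label{eq:orbit}
 u_k=\frac{\varepsilon^kx+\varepsilon^{-k}y}{2},\qquad
 v_k=\frac{\varepsilon^kx-\varepsilon^{-k}y}{2}
\end{equation}
lie in $R$ and satisfy $u_k^2-v_k^2=u^2-v^2$ and $v_k\equiv v\pmod m$.
\end{lemma}

\begin{proof}
The ideal $2mR$ contains a nonzero rational integer. Since $R$ is a
torsion-free abelian group of finite rank, $R/2mR$ is finite. A number field
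contains only finitely many roots of unity, so $R$ has a unit of infinite
order. Some positive power $\varepsilon$ of this unit is congruent to $1$
modulo $2m$. The numerators in \eqref{eq:orbit} are then congruent to $2u$ and
$2v$ modulo $2m$, and $u_k^2-v_k^2=xy$.
\end{proof}

\section{The obstruction modulo 4 and the ray classes}

From now on $K$ is a number field with ring of integers $\OO$. A prime ideal
$\fp$ is \emph{dyadic} if it divides $2$, and in that case we put
$e_\fp=\ord_\fp(2)$. The \emph{dyadic part} of a nonzero $s\in\OO$ is the ideal
$\prod_{\fp\mid2}\fp^{\ord_\fp(s)}$. Let
\[
 \fm=\prod_{\fp\mid2}\fp^{\lceil e_\fp/2\rceil}.
\]
For $\lambda\in K^*$ and an ideal $\mathfrak f$, we write
$\lambda\equiv1\pmod{\mathfrak f}$ if
$\ord_\fp(\lambda-1)\ge\ord_\fp(\mathfrak f)$ for all $\fp\mid\mathfrak f$. We
compare the three sets
\begin{align*}
 \cD&=\{n\in\OO:\ \OO\text{ contains a $D(n)$-quadruple}\},\\
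 \cS&=\{u^2-v^2:\ u,v\in\OO\},\\
 \cL&=\{n\in\OO:\ n\equiv u^2-v^2\ (\mathrm{mod}\ 4)
       \text{ for some }u,v\in\OO\}.
\end{align*}
Call a nonzero $s\in\OO$ a \emph{witness} for $n$ if
\begin{equation}\label{eq:witness}
 \ord_\fp(n-s^2)\ge\ord_\fp(2s)\qquad\text{for every dyadic }\fp.
\end{equation}
In this case the dyadic part of $s$ divides $n$.

\begin{lemma}\label{lem:witness}
Let $n\in\OO$.
\begin{enumerate}
\item If $n=st$ with $s\ne0$, then $s$ is a witness for $n$ if and only if
$s\equiv t\pmod2$. Hence $n\in\cS$ if and only if some witness for $n$ divides
$n$.
\item If $s$ is a witness for $n$, and $s'\in\OO\setminus\{0\}$ satisfies
$s'/s\equiv1\pmod\fm$, then $s'$ is a witness for $n$.
\item We have $n\in\cL$ if and only if $n$ has a witness. If so, it has a
witness $s$ with $\ord_\fp(s)\le e_\fp$ for every dyadic $\fp$.
\item If $s$ is a witness for $n$, $\fp$ is dyadic and
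$\ord_\fp(n)\in\{0,2\}$, then $\ord_\fp(s)=\frac12\ord_\fp(n)$. If $n$ is prime
to $2$, any two witnesses for $n$ are congruent modulo $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $n-s^2=s(t-s)$. Moreover, $n\in\cS$ exactly when $n=st$ with
$s\equiv t\pmod2$, and for $n=0$ we may take $s=2$ and $t=0$.

(2) Put $\lambda=s'/s$. At a dyadic prime $\fp$, both $\lambda-1$ and
$\lambda+1$ have order at least $e_\fp/2$. Thus $s'^2-s^2=s^2(\lambda^2-1)$ has
order at least $\ord_\fp(2s)=\ord_\fp(2s')$. This argument applies to each
dyadic prime separately.

(3) If $s$ is a witness, then $n=s(s+2k)=(s+k)^2-k^2$ with $k$ integral at all
dyadic primes, so $n\in\cL$. Conversely, let $n\equiv u^2-v^2\pmod4$ and put
$s_0=u+v$, so that $n\equiv s_0^2-2s_0v\pmod4$. Fix a dyadic $\fp$. If
$\ord_\fp(s_0)\le e_\fp$, then $s_\fp=s_0$ satisfies \eqref{eq:witness} at
$\fp$. Otherwise $\ord_\fp(n)\ge2e_\fp$, and $s_\fp=2$ satisfies it. Choose
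$s\equiv s_\fp\pmod{\fp^{2e_\fp}}$ for every dyadic $\fp$, and apply the
argument of (2).

(4) If $\ord_\fp(s)=0$, then \eqref{eq:witness} gives $\ord_\fp(n)=0$. If
$\ord_\fp(s)=1$, it gives $\ord_\fp(n)\ge2$, and if $\ord_\fp(s)\ge2$, it gives
$\ord_\fp(n)\ge3$. This proves the first assertion. If $s$ and $s'$ are
witnesses, then $(s-s')^2\equiv s^2-s'^2\equiv0\pmod2$, whence
$s\equiv s'\pmod\fm$.
\end{proof}

The following result extends the obstruction $n\equiv2\pmod4$ of \cite{Brown}
to arbitrary residue degree and ramification.

\begin{proposition}\label{prop:local}
Let $n\in\OO$. There exist $a_1,a_2,a_3,a_4\in\OO$ such that $a_ia_j+n$ is a
square modulo $4$ for all $i\ne j$ if and only if $n\in\cL$.
\end{proposition}

\begin{proof}
If $n\equiv u^2-v^2\pmod4$, take $a_1=\dots=a_4=v$. For the converse, by the
Chinese remainder theorem it is enough to show that $n$ is a difference of two
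squares in the localization $A$ of $\OO$ at each dyadic prime $\fp$. Write
$\ord=\ord_\fp$ and $e=e_\fp$, and suppose that $n$ is not such a difference.
Since $s^2+2sk=(s+k)^2-k^2$, we have
\begin{equation}\label{eq:defect}
 \ord(n-s^2)<\ord(2s)\qquad\text{for all }s\in A.
\end{equation}
Taking $s=2$ gives $\ord(n)<2e$. Hence $\ord(n-s^2)<2e$ for all $s$: this
follows from \eqref{eq:defect} if $\ord(s)<e$, and from $\ord(n)<2e$ otherwise.
Choose $s$ for which $f=\ord(n-s^2)$ is maximal, and put $\nu=n-s^2$.

The integer $f$ is odd. Indeed, every element of the residue field is a square,
so for even $f$ there would be a $t\in A$ with $\ord(\nu-t^2)>f$. By
\eqref{eq:defect}, the element $n-(s+t)^2=\nu-t^2-2st$ would then have order
greater than $f$.

Write $a_ia_j+n\equiv(s+u_{ij})^2\pmod4$ with $u_{ij}\in A$. Both $2s$ and $4$
have order greater than $f$, so
\begin{equation}\label{eq:pairs}
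 a_ia_j=u_{ij}^2-\nu_{ij},\qquad \nu_{ij}\equiv\nu\pmod{\fp^{f+1}}.
\end{equation}
As $f$ is odd, the two terms on the right have different orders. Thus every
$\alpha_i=\ord(a_i)$ is finite, and for each pair $i\ne j$ one of the following
holds:
\begin{itemize}
\item[(I)] $\alpha_i+\alpha_j$ is even and less than $f$;
\item[(II)] $\alpha_i+\alpha_j=f$ and $a_ia_j\equiv-\nu\pmod{\fp^{f+1}}$.
\end{itemize}

We claim that if $\alpha_i,\alpha_j,\alpha_k$ have the same parity, where
$i,j,k$ are distinct, then
\begin{equation}\label{eq:triangle}
 \ord(a_i+a_j+a_k)>\min(\alpha_i,\alpha_j,\alpha_k).
\end{equation}
We may take $\{i,j,k\}=\{1,2,3\}$. By (I), the three elements
$\theta_{ij}=\nu_{ij}/(a_ia_j)$ have odd positive orders not exceeding $f$. The
least of these orders is
\[
 g=f-(\alpha_1+\alpha_2+\alpha_3)+\min(\alpha_1,\alpha_2,\alpha_3).
\]
Put $\lambda=u_{12}u_{13}u_{23}/(a_1a_2a_3)$. By \eqref{eq:pairs},
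\[
 \lambda^2=(1+\theta_{12})(1+\theta_{13})(1+\theta_{23})
 \equiv1+\frac{\nu(a_1+a_2+a_3)}{a_1a_2a_3}\pmod{\fp^{g+1}}.
\]
The order of $\lambda^2-1=(\lambda-1)(\lambda-1+2)$ is even if
$\ord(\lambda-1)<e$, and is at least $2e$ otherwise. Since $g$ is odd and
$g<2e$, this order is not $g$. This proves \eqref{eq:triangle}.

Up to renumbering, there are three cases.

\emph{The orders $\alpha_1,\alpha_2$ are even and $\alpha_3,\alpha_4$ are odd.}
Then (I) gives $\sum\alpha_i<2f$, whereas (II) gives $\sum\alpha_i=2f$.

\emph{The orders $\alpha_1,\alpha_2,\alpha_3$ have the same parity, different
from that of $\alpha_4$.} By (II), $\alpha_1=\alpha_2=\alpha_3$ and
$a_1\equiv a_2\equiv a_3\pmod{\fp^{\alpha_1+1}}$. As $3$ is a unit in $A$, the
sum $a_1+a_2+a_3$ has order $\alpha_1$, contrary to \eqref{eq:triangle}.

\emph{All four orders have the same parity.} Let $\mu=\min\alpha_i$ and
$\sigma=\sum a_i$. By \eqref{eq:triangle}, each $\sigma-a_i$ has order greater
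than $\mu$. So does their sum $3\sigma$, and hence so does each $a_i$, which is
absurd.
\end{proof}

We also need prime ideals in prescribed ray classes.

\begin{lemma}\label{lem:primes}
Let $\fc$ be a nonzero ideal of $\OO$, and let $x_0\in\fc$ be such that
$x_0\fc^{-1}$ is prime to $2$. There is a set of nondyadic prime ideals $\fq$
with $\sum1/N\fq=\infty$, for each of which $\fc\fq$ has a generator $x$ with
$x/x_0\equiv1\pmod8$.
\end{lemma}

\begin{proof}
By Dirichlet's density theorem \cite[Chapter~VII, Theorem~13.2]{Neukirch}, the
prime ideals in any ray class modulo $8$ have positive Dirichlet density. If
$\fq$ lies in the class of $x_0\fc^{-1}$, then $\fq=\lambda x_0\fc^{-1}$ with
$\lambda\equiv1\pmod8$, and we take $x=\lambda x_0$.
\end{proof}

\section{The two directions of the conjecture}

Our main result is the ``if'' part of \eqref{eq:conjecture}.

\begin{theorem}\label{thm:existence}
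Let $R$ be a subring of a number field, and assume that $R$ has infinitely many
units. If $n$ is a difference of two squares in $R$, then $R$ contains
infinitely many $D(n)$-quadruples.
\end{theorem}

\begin{proof}
We first choose a representation $n=u^2-v^2$ with $v\ne0$ and $u+v\ne0$. For
$n=0$, take $u=v=1$. For $n\ne0$, the condition $u+v\ne0$ is automatic. If
$v=0$, we apply Lemma~\ref{lem:orbit} with $m=1$ and replace $(u,v)$ by
$(u_1,v_1)$, where $v_1=u(\varepsilon-\varepsilon^{-1})/2\ne0$.

Now apply Lemma~\ref{lem:orbit} with $m=2v$. For every $k$ we have
$n=u_k^2-v_k^2$ and $v_k=vw_k$ with $w_k\equiv1\pmod2$. By
Lemma~\ref{lem:factor}, the system \eqref{eq:system} has a solution with
\[
 a=v,\qquad X=\frac{3x\eta+y\eta^{-1}}{2},\qquad
 d=\frac{(x\eta-y\eta^{-1})(9x\eta-y\eta^{-1})}{4v},
\]
where $\eta=\varepsilon^k$, $x=u+v\ne0$ and $y=u-v$. The parameter $\eta$ takes
infinitely many values. By Proposition~\ref{prop:identity} and
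Remark~\ref{rem:distinct}, all but finitely many of them give a
$D(n)$-quadruple. Since $d$ is a nonconstant Laurent polynomial in $\eta$,
infinitely many of these quadruples are distinct.
\end{proof}

By Dirichlet's unit theorem, this applies to every order in a number field
other than $\Q$ and the imaginary quadratic fields. It also applies to every
ring $\OO[1/N]$ with $N\ge2$.

For the ``only if'' part, consider the following condition on $K$:
\begin{equation}\label{eq:H}
 \text{every dyadic prime is principal, and }
 \OO^*\to(\OO/\fm)^*\text{ is surjective.}\tag{H}
\end{equation}
Densities of subsets of $\OO$ are taken with respect to growing boxes in a
fixed integral basis.

\begin{theorem}\label{thm:integers}
Let $K$ be any number field.
\begin{enumerate}
\item We have $\cD\subseteq\cL$.
\item We have $\cL=\cS$ if and only if \eqref{eq:H} holds.
\item Suppose that \eqref{eq:H} fails and that some ideal $\fa$ dividing $3$
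has no generator congruent to $1$ modulo $\fm$. Then $\cD\setminus\cS$ is
infinite.
\item The set $\cL\setminus(\cS\cap\cD)$ has density zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:local}.

(2) Assume \eqref{eq:H}, and let $n\in\cL$ have the witness $s$. Let $\delta$
generate the dyadic part of $s$, and choose a unit
$\varepsilon\equiv s/\delta\pmod\fm$. By Lemma~\ref{lem:witness}(2),
$\varepsilon\delta$ is a witness for $n$. It divides $n$, so $n\in\cS$.

Now assume that \eqref{eq:H} fails. We define an ideal $\fd$ and an element
$x_0\in\OO$ with dyadic part $\fd$.

\emph{Case A: the map $\OO^*\to(\OO/\fm)^*$ is not surjective.} Put $\fd=\OO$,
and let $x_0$ be prime to $2$ and not congruent to a unit modulo $\fm$.

\emph{Case B: this map is surjective.} Let $\fd$ be a nonprincipal dyadic
prime, and let $x_0$ be any element with dyadic part $\fd$.

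Suppose that $n$ has dyadic part $\fd^2$ and has the witness $x_0$. In both
cases Lemma~\ref{lem:witness}(4) shows that
\begin{equation}\label{eq:nogenerator}
 \text{every witness for $n$ has dyadic part $\fd$, but none generates $\fd$.}
\end{equation}
By Lemma~\ref{lem:primes}, there is an $n$ with $n\OO=\fd^2\fq$ and
$n/x_0^2\equiv1\pmod8$. Then $x_0$ is a witness for $n$, so $n\in\cL$. If
$n=st$ with $s\equiv t\pmod2$, then $s$ and $t$ are both witnesses, and the one
that is prime to $\fq$ generates $\fd$. This contradicts
\eqref{eq:nogenerator}, so $n\notin\cS$.

(3) As in \cite{CGH}, we use a factorization of $3n$ which does not come from
one of $n$. Keep $\fd$ and $x_0$ as above, and put $\fb=3\fa^{-1}$. Changing
$x_0$ modulo $8$, we may assume that $x_0\in\fa$. Choose $y_0\in\fb$ with
$y_0\equiv3x_0\pmod8$; its dyadic part is also $\fd$. Lemma~\ref{lem:primes}
provides $x,y\in\OO$ and nondyadic primes $\fq\ne\fq'$ such that
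\[
 x\OO=\fa\fd\fq,\qquad y\OO=\fb\fd\fq',\qquad
 x/x_0\equiv y/y_0\equiv1\pmod8.
\]
We fix $x$ and let $\fq'$ run through infinitely many primes. Put $n=xy/3$, so
that $n\OO=\fd^2\fq\fq'$. Write $y=3x+8k$ with $k\in\OO$, and put $z=xk/3$.
Then
\begin{equation}\label{eq:n}
 n=x^2+8z.
\end{equation}
Both $3z$ and $8z$ lie in $\OO$, so $z\in\OO$. The elements
\begin{equation}\label{eq:second}
 a=4,\qquad X=2x+4k,\qquad Z=x+4k,\qquad d=4(k^2+z)
\end{equation}
satisfy \eqref{eq:system}. Indeed, $xk=3z$ gives $X^2-4n=16k^2+16z$ and
$X^2-3n=x^2+8xk+16k^2$, and the two congruences are clear. By
Remark~\ref{rem:distinct}, with parameter $k$, all but finitely many of these
$n$ belong to $\cD$.

By \eqref{eq:n}, $x$ is a witness for $n$, and therefore so is $x_0$. Suppose
that $n=st$ with $s\equiv t\pmod2$. We may assume that $s$ is prime to $\fq'$.
Then \eqref{eq:nogenerator} forces $s\OO=\fd\fq$, so $x/s$ generates $\fa$. In
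Case A we have $x/s\equiv1\pmod\fm$ by Lemma~\ref{lem:witness}(4). In Case B
some unit multiple of $x/s$ is congruent to $1$ modulo $\fm$. Either conclusion
contradicts the choice of $\fa$. Hence $n\notin\cS$.

(4) Call a subset of $\OO$ \emph{periodic} if it is a union of residue classes
modulo a nonzero ideal. Let $s\ne0$ have dyadic part $\fc$. In
Lemma~\ref{lem:primes} the product $\prod(1-1/N\fq)$ diverges to zero. Hence:
\begin{itemize}
\item[$(*)$] outside a periodic set of arbitrarily small density, every element
of $\fc$ is divisible by one of finitely many elements $x\in\OO$ with
$x/s\equiv1\pmod8$.
\end{itemize}
Fix $\rho>0$. By Lemma~\ref{lem:witness}(2) and (3), every $n\in\cL$ has a
witness in a fixed system of representatives modulo $4$. Apply $(*)$ to each
nonzero representative. We obtain a finite set $\mathcal X$ such that every
$n\in\cL$ outside a periodic set of density less than $\rho$ is divisible by a
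witness $x\in\mathcal X$. For such $n$ there is a $v\in\OO$ with
\[
 n=x(x-2v)=(x-v)^2-v^2.
\]

For large $M$, the elements $v$ with $\ord_\fp(v)\ge M$ for some dyadic $\fp$
form a periodic set of arbitrarily small density. Every other $v$ satisfies
$v/s\equiv1\pmod2$, where $s$ is its representative in a fixed system modulo
$2^{M+1}$. Apply $(*)$ to these representatives. We obtain a finite set
$\mathcal A$ of nonzero elements and a periodic set $V$ of density less than
$\rho/(1+|\mathcal X|)$, such that every $v\notin V$ has the form $aw$ with
$a\in\mathcal A$, $w\in\OO$ and $w\equiv1\pmod2$. The images of $V$ under the
maps $v\mapsto x(x-2v)$, for $x\in\mathcal X$, have total density less than
$\rho$.

For $v=aw\notin V$, Lemma~\ref{lem:factor} with $u=x-v$ solves
\eqref{eq:system} with $X=2x-v$ and $d=v(4x+v)/a$. By
Remark~\ref{rem:distinct}, each of the finitely many pairs $(x,a)$ gives a
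$D(n)$-quadruple for all but finitely many $v$. Thus
$\cL\setminus(\cS\cap\cD)$ has upper density at most $2\rho$, and $\rho$ was
arbitrary.
\end{proof}

\begin{corollary}\label{cor:conjecture}
In the ring of integers of any number field $K$, the equivalence
\eqref{eq:conjecture} holds outside a set of density zero. If $\OO$ has
infinitely many units, then $\cS\subseteq\cD\subseteq\cL$, and the following
statements hold.
\begin{enumerate}
\item If \eqref{eq:H} holds, then \eqref{eq:conjecture} is true for every
$n\in\OO$.
\item If some ideal dividing $3$ has no generator congruent to $1$ modulo
$\fm$, then the conjecture is true for $\OO$ if and only if \eqref{eq:H} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:existence} and~\ref{thm:integers} with the inclusion
$\cS\subseteq\cL$.
\end{proof}

\begin{remark}\label{rem:examples}
For $K=\Q(\sqrt D)$, with $D>1$ squarefree, condition \eqref{eq:H} is
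equivalent to the solvability in integers of
\[
 \begin{array}{ll}
 x^2-Dy^2=\pm2 & \text{if } D\equiv2,3\pmod4,\\[2pt]
 x^2-Dy^2=\pm8 & \text{if } D\equiv1\pmod8,\\[2pt]
 x^2-Dy^2=\pm4\text{ with $x,y$ odd} & \text{if } D\equiv5\pmod8.
 \end{array}
\]
In the first two cases $(\OO/\fm)^*$ is trivial, and the equation says that a
dyadic prime is principal. In the third case $\fm=2\OO$ is prime,
$(\OO/\fm)^*$ has order $3$, and the equation says that some unit is not
congruent to $1$ modulo $2$. Condition \eqref{eq:H} also holds for the fields
$\Q(\theta)$ with $\theta=\sqrt[3]2-1$, $(\sqrt2+\sqrt6)/2$ or $\zeta_8$. In
each of them $\theta$ is a unit, the only dyadic prime $\fp$ is generated by
$\theta+1$, and $\fm=\fp^2$ has norm $4$. In particular,
Corollary~\ref{cor:conjecture} recovers the cubic and biquadratic cases treated
in \cite{F13,FJ}.
\end{remark}

\begin{remark}\label{rem:open}
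Two cases are not decided here. For imaginary quadratic fields, we prove the
``if'' part only outside a set of density zero, rather than outside a finite
set. For fields in which \eqref{eq:H} fails but every ideal dividing $3$ has a
generator congruent to $1$ modulo $\fm$, we do not know whether $\cD$ meets the
density-zero set $\cL\setminus\cS$.
\end{remark}

\section{Two explicit quadruples}

Let $K=\Q(\sqrt{37})$ and $\omega=(1+\sqrt{37})/2$, so that $\OO=\Z[\omega]$
and $\omega^2=\omega+9$. The prime $2$ is inert. The fundamental unit
$6+\sqrt{37}=5+2\omega$ is congruent to $1$ modulo $2$, so all units are, and
\eqref{eq:H} fails.

To illustrate Theorem~\ref{thm:existence}, take $n=-1=0^2-1^2$. There is no
$D(-1)$-quadruple in $\Z$ \cite{BCM}. The unit
$\varepsilon=(6+\sqrt{37})^2=73+12\sqrt{37}$ is congruent to $1$ modulo $4$,
and \eqref{eq:orbit} gives $u_1=12\sqrt{37}$ and $v_1=73$.
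Lemma~\ref{lem:factor}, with $a=1$ and $w=73$, produces the $D(-1)$-quadruple
\[
 \bigl\{1,\ 6625+864\sqrt{37},\ 6698+888\sqrt{37},\
 26645+3504\sqrt{37}\bigr\}.
\]

The element $2+\omega$ has norm $-3$ and is not congruent to $1$ modulo $2$, so
Theorem~\ref{thm:integers}(3) applies to $K$. Take $x=2+\omega$ and
$k=\omega-6$ in \eqref{eq:n} and \eqref{eq:second}. Then $z=-1-\omega$ and
$n=5-3\omega$, and we obtain the $D(5-3\omega)$-quadruple
\[
 \{a,b,c,d\}=\{4,\ 55-15\omega,\ 35-9\omega,\ 176-48\omega\}.
\]
The six squares are
\begin{align*}
 ab+n&=(12-3\omega)^2, & ac+n&=(8-3\omega)^2, & ad+n&=(22-5\omega)^2,\\
 bc+n&=(43-12\omega)^2, & bd+n&=(98-27\omega)^2, & cd+n&=(78-21\omega)^2.
\end{align*}
The norm of $n$ is $-71$, so in any factorization $n=st$ one factor is a unit.
If also $s\equiv t\pmod2$, then $n\equiv1\pmod2$, which is false. Hence $n$ is
not a difference of two squares. The same holds for $n$ multiplied by the
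square of any unit, and each such product has a quadruple. The ``only if'' part
of the conjecture can thus fail in a field of class number one in which $2$ is
unramified, while the ``if'' part holds there for every $n$.

\end{document}
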